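\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
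\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\title[Torsion on abelian varieties of Picard type]{Uniform bounds for torsion on abelian varieties of Picard type over number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Merel's theorem, in every dimension $g\geqslant 3$, for simple abelian varieties with multiplication of signature $(g-1,1)$ by an imaginary quadratic field $M$. Under a condition on a finite order character and a condition on Galois conjugates, the exponent of the rational torsion is bounded in terms of the degree of the base field, up to a square-free product of primes inert in $M$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

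\section*{Introduction}

By the work of Mazur \cite{mazur}, Kamienny \cite{kamienny} and Merel \cite{merel}, the torsion of an elliptic curve over a number field is bounded in terms of the degree of that field. The same is expected in every dimension. It is known when reduction at a small prime already bounds the torsion, as for CM varieties \cite{clark-xarles,silverberg}. For a fixed prime $\ell$, Cadoret and Tamagawa bounded the $\ell$-primary torsion in one-parameter families \cite{CT1,CT2}. Dimitrov and Ramakrishnan \cite{DR} went on to a two-parameter family, that of abelian $3$-folds with multiplication by an imaginary quadratic field. For a fixed number field and a fixed inert prime $\ell$ they bound the level of a rational flag, provided a certain quadratic character is trivial. In this paper we study torsion points, and we allow the prime and the number field to vary, in any dimension.

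Fix an imaginary quadratic field $M\subset\C$ of odd discriminant $-D$, with ring of integers $\cO$, and an integer $g\geqslant 3$. An abelian variety of \emph{Picard type} over a field $k\supset M$ is a principally polarized $g$-dimensional abelian variety over $k$ with an action of $\cO$ of signature $(g-1,1)$, defined over $k$, on which the Rosati involution is complex conjugation. Their moduli space has dimension $g-1$. Write $M(N)$ for the ray class field of $M$ modulo $N$.

There is an integer $N_0=N_0(M,g)$ such that for $k\supset M(N_0)$ each $A/k$ of Picard type has a \emph{theta character} $\kappa_A:\Gal_k\to\C^\times$ (see \S\ref{s:kappa}). It comes from the multiplier of Riemann's theta function, and it is trivial if $A[N_0]\subset A(k)$. It plays the part that the character $\varepsilon_{A,D}$ plays in \cite{DR}. We begin with the analogue of Mazur's theorem.

\begin{theoremletter}\label{thmA}
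Let $k$ be a finite abelian extension of $M$ containing $M(N_0)$. There is an integer $n_0$ with the following property. If $A/k$ is geometrically simple of Picard type with $\kappa_A$ trivial, and $A(k)$ has a point of prime power order $p^t>n_0$, then $t=1$ and $p$ is inert in $M$.
\end{theoremletter}

The analogue of Merel's theorem allows arbitrary extensions of bounded degree.

\begin{theoremletter}\label{thmB}
Let $F$ be a finite abelian extension of $M$ containing $M(N_0)$, and let $d\geqslant1$. There is an integer $n_0=n_0(M,g,F,d)$ with the following property. Let $k/F$ be an extension of degree at most $d$ and let $A/k$ be geometrically simple of Picard type. Assume that
\begin{enumerate}
\item $\kappa_A$ is trivial;
\item $A$ is not isogenous over $\bar k$ to $A^\sigma$ for any $F$-embedding $\sigma:k\to\bar k$ other than the inclusion.
\end{enumerate}
If $A(k)$ has a point of prime power order $p^t>n_0$, then $t=1$ and $p$ is inert in $M$.
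\end{theoremletter}

Theorem~\ref{thmA} is the case $d=1$, where (2) is empty. Theorem~\ref{thmB} bounds the $\ell$-primary torsion for every $\ell$, and it excludes torsion of order $p$ for all large split $p$. When $d$ is large it applies to a Zariski dense set of moduli points, so it cannot be reduced to a finiteness statement. To see this, embed a component of the moduli space of level $N_0$ in a projective space over $F$ and cut it by linear subspaces of complementary dimension. Two points of the generic section form a generic pair. By Hilbert irreducibility and Noot's specialization theorem \cite{noot}, a Zariski dense set of $F$-rational subspaces therefore yields varieties satisfying all the hypotheses.

The result falls short of the torsion conjecture for this family. It says nothing about points of inert prime order, for which the differential forms below are not available. Conditions (1) and (2) prevent a trace from vanishing identically, and removing (2) would also remove (1), by passage to the field cut out by $\kappa_A$. The bound is not effective. It also does not contain the theorem of \cite{DR}, which concerns isogenies. For the present state of the general conjecture, including the function field theorem of Looper and Yap \cite{looper-yap}, see \cite{gao-gu}. A proof of Vojta's conjecture has been announced, with the proofs omitted (see \cite[\S1.4]{turcas}); we do not use it.

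We now describe the proof. Its outline is that of Mazur, Kamienny and Merel (see also \cite{yap}). A point of large order forces all conjugates of $A$ to lie $\ell$-adically near the cusps, and one takes a trace into an abelian variety of rank zero. As in \cite{DR} we work in the Albanese variety of a Picard modular variety, but we do not use Faltings' theorem on its subvarieties.

The gradient of the theta function of $A$ at a torsion point is a holomorphic $1$-form on the moduli space. Forms of this kind go back to Shimura \cite{shimura79}, and they belong to the Weil representations studied in \cite{GR}. In \S\ref{s:theta} we find a very simple Fourier--Jacobi expansion for them. The Albanese variety has complex multiplication, by Murty and Ramakrishnan \cite{MR} and Liu \cite{liu}. In \S\ref{s:alb} we read off the Galois action on our forms from the Cartier operator, in the spirit of the congruences of Atkin and Swinnerton-Dyer. The Coates--Wiles theorem, together with Rohrlich's method of Galois averages \cite{rohrlich84}, then supplies many forms whose $\ell$-adic integrals vanish on rational points.

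The formal immersion criterion cannot be used here, because the boundary has positive dimension and the expansions are lacunary. We replace it in \S\ref{s:uniform} by two arguments. The first uses that affinoid algebras are Noetherian, and turns the vanishing of the integrals into an exact linear relation between sequences of theta values. The second shows that such a relation forces an isogeny between two conjugates of $A$.

\section{Theta forms on Picard modular varieties}\label{s:theta}

We put $\delta=i\sqrt D$, $c=2\pi/\sqrt D$ and $\ee(t)=e^{2\pi it}$. As $D$ is odd, $\Tr\cO=\Z$ and $\Tr(a)\equiv\Tr(a/\delta)\pmod 2$ for $a\in\cO$.

\subsection{Gradients of theta functions}\label{s:grad}
Let $L$ be a self-dual hermitian $\cO$-lattice of signature $(g-1,1)$. Its form $h$ is linear in the first variable, and we write $h(u)=h(u,u)$. Put $V=L\otimes\Q$, $\Gamma=\mathrm U(L)$ and $E=\Tr(h/\delta)$. Let $\BB$ be the ball of negative lines in $V_\R$. For $z=\C\xi\in\BB$ put $\|\xi\|^2=-h(\xi)$, and let $J_z$ be the complex structure equal to $i$ on $\xi^\perp$ and to $-i$ on $\C\xi$. Then $A_z=(V_\R,J_z)/L$, polarized by $E$, is of Picard type. All complex abelian varieties of Picard type arise in this way from finitely many $L$.

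For $a\in V_\R$ define an operator on functions on $V_\R$ by
\[(U_a\Psi)(u)=e^{-\pi iE(u,a)}\Psi(u+a).\]
Put $\alpha(a)=(-1)^{h(a)}$. On any lattice on which $h$ is $\cO$-valued, $a\mapsto\alpha(a)U_a$ is a homomorphism. The $U_a$ preserve the space $\mathcal F_z$ of functions whose product with $\exp\bigl(\frac c2h(u)+c|h(u,\xi)|^2/\|\xi\|^2\bigr)$ is holomorphic for $J_z$. As the polarization is principal, the elements of $\mathcal F_z$ fixed by all $\alpha(\lambda)U_\lambda$, $\lambda\in L$, form a line. These are the theta functions of $A_z$.

A \emph{frame} is a pair of isotropic vectors $e,f\in V$ with $h(e,f)=\delta$ such that
\[L=L(\fa):=\delta^{-1}\bar\fa^{-1}e\oplus L_0\oplus\fa f\]
for a fractional ideal $\fa$ and a positive definite self-dual lattice $L_0\perp e,f$. Every isotropic line is spanned by the first vector of a frame (Lemma~\ref{lem:frame} with $P=0$). The points of $\BB$ are generated by the vectors
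\[\xi=\tau e-w+f,\qquad \tau\in\C,\ w\in L_{0,\R},\qquad\|\xi\|^2=2\sqrt D\,\mathrm{Im}\,\tau-h(w)>0.\]
Let $\vartheta\ne0$ be a theta function of $B=L_{0,\R}/L_0$, so that
\[\vartheta(v+\lambda)=\alpha(\lambda)\exp\bigl(c\,h(v,\lambda)+\tfrac c2h(\lambda)\bigr)\vartheta(v)\qquad(\lambda\in L_0).\]
For $u=\beta e+v+xf$ set
\begin{equation}\label{eq:Phi}
\Phi(u)=\vartheta(v+xw)\exp\bigl(c\,x\,h(\xi,u)-\tfrac c2h(u)\bigr),\qquad T_x=\Phi(xf)=\vartheta(xw)\,\ee(\Nm(x)\tau).
\end{equation}
The maps $v+xw$, $h(\xi,u)$ and $x+h(u,\xi)/\|\xi\|^2$ are $J_z$-linear in $u$, so $\Phi\in\mathcal F_z$. Substitution shows that $\Phi$ is fixed by $U_{\beta e}$ for $\beta\in\C$ and by $\alpha(\lambda)U_\lambda$ for $\lambda\in L_0$, and that
\[|\Phi(u)|=|\vartheta(v+xw)|\exp\bigl(-\tfrac c2h(v+xw)-\tfrac c2\Nm(x)\|\xi\|^2\bigr).\]
Hence $\Psi_z=\sum_{x\in\fa}U_{xf}\Phi$ is a theta function of $A_z$, holomorphic in $z$. Its terms have distinct characters along $\C e$. Unfolding therefore shows that its $L^2$-norm on $V_\R/L$ is a non-zero constant times $\|\xi\|^{-1}$.

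For $a\in V$ the differential of $U_a\Psi_z$ at $0$ is $J_z$-linear. So its $\C$-linear part $\partial(U_a\Psi_z)$ kills $\xi$, and
\[\omega(a)=-\partial(U_a\Psi_z)(d\xi)\]
is a holomorphic $1$-form on $\BB$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item Changing the frame multiplies all the $\omega(a)$ by the same non-zero constant.
\item There is a character $\kappa$ of $\Gamma$ such that $\gamma^*\omega(\gamma a)=\kappa(\gamma)\omega(a)$. It is trivial on a principal congruence subgroup.
\item For $x_0\in M\smallsetminus\fa$ one has $\omega(x_0f)=\sum_{x\in x_0+\fa}x^{-1}dT_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi'$ and $\xi'=j^{-1}\xi$ be attached to a second frame. The ratio $\Psi'/(j\Psi)$ is a holomorphic function of $z$ alone. Comparing $L^2$-norms shows that it has constant modulus, so it is constant. Since $d\xi'\equiv j^{-1}d\xi$ modulo $\xi$, this gives (1). For the frame $(\gamma e,\gamma f)$ it gives
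\begin{equation}\label{eq:kappa}
\Psi_{\gamma z}(\gamma u)=\kappa(\gamma)j(\gamma,z)\Psi_z(u),\qquad\text{where }\gamma\xi_z=j(\gamma,z)\xi_{\gamma z},
\end{equation}
which defines $\kappa$ and proves the formula in (2).

The adelic metaplectic group splits over $\mathrm U(V)$, compatibly with its splitting over rational points \cite[Prop.~3.1.1]{GR}. Now $\Psi_z$ is the theta series of the vacuum vector at $z$ tensored with the finite vector on which $L\otimes\widehat\Z$ acts through $\alpha$. Up to inversion and a power of $\det$, $\kappa$ is thus the character by which $\Gamma$ acts on the latter vector. That vector is smooth, and $\det$ is trivial on $\Gamma(3)$. This proves (2).

For $u=\beta e+v$, formula \eqref{eq:Phi} gives
\[\partial(U_{xf}\Phi)(u)=\bigl(-2\pi i\,\bar x\beta\,\vartheta(xw)+d\vartheta_{xw}(v)\bigr)\ee(\Nm(x)\tau).\]
At $d\xi=d\tau\,e-dw$ this equals $-x^{-1}dT_x$. As $U_{x_0f}\Psi_z=\sum_{x\in x_0+\fa}U_{xf}\Phi$, we get (3).
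\end{proof}

We fix a multiple $N_0$ of $12D$ such that $\kappa$ is trivial on $\Gamma(N_0)$ for every $L$.

\subsection{Torsion points and neighbouring lattices}\label{s:neigh}
Let $P\in V/L$ have order $n=p^t$ and annihilator $\fn\subset\cO$, and let $\tilde P\in V$ be a lift.

\begin{defn}
The point $P$ is \emph{admissible} in the following two cases.
\begin{itemize}
\item The prime $p$ splits and $\fn=\fp^t$ with $\fp\mid p$. We put $\fm=\fn$.
\item The prime $p$ does not split, $\fn=n\cO$, $t$ is even and $h(\tilde P)\in\frac1n\Z$. We put $\fm=p^{t/2}\cO$.
\end{itemize}
An isotropic line $Me$ is \emph{\'etale} for $P$ if $\cO P$ injects into $V/(L+e^\perp)$.
\end{defn}

In both cases $\Nm\fm=n$ and $h(\tilde P)\in\frac1n\Z$. In the second case this last condition says that the Weil pairing is trivial on $\cO P$.

Let $P$ be admissible, and let $\fs\mid\fm$ be $\fp^s$ in the first case and $p^s\cO$ in the second. The form $h$ is $\cO$-valued on $S=n\fs^{-1}\tilde P$. Hence Kneser's neighbour
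\[L^\fs=S+\{v\in L: h(v,S)\subset\cO\}\]
is self-dual. It does not depend on $\tilde P$, one has $p^sL\subset L^\fs\subset p^{-s}L$, and $L^\fs/(L\cap L^\fs)=(\cO P)[\fs]$. The same construction works in the adelic Tate module. So if $A$ and $P$ are defined over $k$, then $L^\fs$ defines an isogenous variety $A^\fs$ of Picard type over $k$.

For $Q\in(\cO P)[\fm]$ choose a lift $a\in L^\fm$ and put $\omega_Q=\alpha(a)\omega(a)$. This does not depend on the lift. If $\gamma$ lies in the stabilizer $\Gamma_P$ of $P$ in $\Gamma$, then
\begin{equation}\label{eq:invariance}
\gamma^*\omega_Q=\kappa(\gamma)\omega_Q.
\end{equation}
Fix a generator $Q_0$ of $(\cO P)[\fm]\simeq\cO/\fm$. For a character $\chi$ of $(\cO/\fm)^\times$, extended by zero, put
\[\omega_\chi=\sum_{b\in\cO/\fm}\chi(b)\,\omega_{bQ_0}.\]

\begin{lemma}\label{lem:frame}
Let $P$ be admissible or zero, and let $Me$ be \'etale for $P$. There is a frame $(e,f)$ such that $P$ has a lift in $Mf$.
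\end{lemma}

\begin{proof}
Put $L_P=L+\cO\tilde P$. By hypothesis $L_P\cap e^\perp=L\cap e^\perp$. The quotient of $L_P$ by this module is projective. So there are $\fa$ and $f$ with $h(e,f)=\delta$ and
\[L=(L\cap e^\perp)\oplus\fa f,\qquad L_P=(L\cap e^\perp)\oplus\fn^{-1}\fa f.\]
Self-duality gives $L\cap Me=\delta^{-1}\bar\fa^{-1}e$. We may therefore add $\beta e$ to $f$ for any $\beta\in\delta^{-1}\fn/\Nm\fa$. This changes $h(f)$ by an arbitrary element of $\Tr(\fn)/\Nm\fa$. On the other hand $h(u)\in\frac1n\Z$ for $u\in L_P$, so $h(f)\in(\Nm\fn/n)\Z/\Nm\fa$. In all cases $\Tr\fn=(\Nm\fn/n)\Z$, so we can arrange $h(f)=0$. The self-dual plane $\delta^{-1}\bar\fa^{-1}e\oplus\fa f$ then splits off.
\end{proof}

In such a frame put $\fa'=\fm^{-1}\fa$. Then $L^\fm=L(\fa')$. Replacing $(e,f)$ by $(\bar y^{-1}e,yf)$ replaces $\fa'$ by $y^{-1}\fa'$, so we may assume $\fa'$ prime to $\fm$. By Lemma~\ref{lem:theta} there are $\rho\ne0$ and $u\in(\cO/\fm)^\times$, independent of $\chi$, such that
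\begin{equation}\label{eq:FJ}
\omega_\chi=\rho\sum_{x\in\fa'}\chi(ux)\,x^{-1}dT_x .
\end{equation}
Note that the pair $(\fa',L_0)$ takes only finitely many values up to isomorphism, whatever the order of $P$.

\subsection{Boundary charts}\label{s:charts}
Let $N$ be a multiple of $N_0$ and let $F=M(N)$, which contains $\mu_N$. Let $A_0/F$ be the model of $\C/\cO$ on which all $N$-torsion points are rational. It has good reduction outside $N$. At a prime $v\nmid N$ its Frobenius is the generator $\varpi_v\equiv1\pmod N$ of $\Nm_{F/M}v$. Let $\psi:\Gal_F\to(\cO\otimes\widehat\Z)^\times$ be the action on its torsion. We give $B$ the model $A_0\otimes_\cO L_0$.

We use the following standard facts from the theory of degeneration and toroidal compactification. See \cite[Ch.~III, IV]{FC} and \cite[Thm.~6.4.1.1]{lan13}, with \cite{lan12} for the comparison with analytic coordinates and \cite[\S3]{BHKRY} for this signature.

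\smallskip\noindent(C1) The principally polarized $1$-motives $[\fa\xrightarrow{\iota}G]$ with $\cO$-action and abelian part $B$ are classified, over $\cO_F[1/N]$, by the complement $\cN^\times(\fa)$ of the zero section in a line bundle $\cN(\fa)$ on $\Hom_\cO(\fa,B)$. Its complex points are the pairs $(w,\tau)$ modulo the unipotent stabilizer of $e$ in $\mathrm U(L(\fa))$. The fibre over the origin has coordinate $\ee(\Nm(\fa)\tau)$. At $(w,\tau)$ one has $G=\C^g/\zeta(L(\fa)\cap e^\perp)$ and $\iota(x)=\zeta(xf)$, where
\[\zeta(u)=(\zeta_0,\zeta_1,\zeta')=\bigl(h(\xi,u),\ \beta-x\tau,\ v+xw\bigr)\quad\text{for }u=\beta e+v+xf.\]
An inclusion $\fa\subset\fc$ gives a finite map $\cN(\fc)\to\cN(\fa)$. A non-zero $y\in\cO$ gives an endomorphism $[y]:(w,\tau)\mapsto(yw,\Nm(y)\tau)$.

\smallskip\noindent(C2) For $\ell\nmid N$, let $|z|$ be the $\ell$-adic norm on $\cN(\fa)(\Ql)$ given by the integral model. The points with $0<|z|<1$ are the $1$-motives which uniformize abelian varieties $G/\iota(\fa)$. The monodromy pairing is $\mathrm{val}(z)\Tr(x\bar y)/\Nm\fa$.

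\smallskip\noindent(C3) The moduli scheme of triples $(A,\eta,P)$, with $\eta$ a full level $N$ structure and $P$ of annihilator $\fn$, has a smooth proper toroidal compactification over $\cO_F[1/Nn]$. Its completion along each boundary component is a completed line bundle as in (C1), carrying the corresponding level structure.

\smallskip
The expression for $\Phi$ involves $e$ but not $f$. It follows that $T_x$, for $x\in\fa$, is a function on $\cN(\fa)$, homogeneous of degree $\Nm(x)/\Nm\fa$. It is the pull-back of $\vartheta$ under $x:\Hom_\cO(\fa,B)\to B$, through an isomorphism of rigidified line bundles. Such an isomorphism is unique, so it descends. The symmetric bundle of $\vartheta$ is defined over $F$, as $B[2]\subset B(F)$. After scaling $\vartheta$, all $T_x$ are therefore defined over $\cO_F[1/N]$, and
\begin{equation}\label{eq:Tx}
[y]^*T_x=T_{xy},\qquad |T_x(z)|\leqslant|z|^{\Nm(x)/\Nm\fa}.
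\end{equation}

Let $X$ be the geometric component of the compactification in (C3) containing $(\Gamma(N)\cap\Gamma_P)\backslash\BB$, with $P$ admissible or zero. A boundary component is called \'etale if it comes from an \'etale line. Suppose that $X$ has one. Take a frame as in Lemma~\ref{lem:frame} and put $\fc=(N\fn)^{-1}\fa$. Over $\cN^\times(\fc)$, the $1$-motive for $\fa$ is obtained from the one for $\fc$ by restricting the lattice and by dividing the torus by a finite subgroup containing its $N$-torsion. Its $N$-torsion is therefore split into three graded pieces, all constant over $F$. The period map on $\fn^{-1}\fa$ provides the point $P$. Mumford's construction thus gives a morphism
\begin{equation}\label{eq:chart}
\widehat\cN(\fc)\longrightarrow X
\end{equation}
from the completion along the zero section, defined over $\cO_F[1/Nn]$. It is a finite cover of the completion of $X$ along the boundary component, of degree dividing a power of $Nn$. In particular $X$ and its \'etale boundary components have $F$-rational points and are defined over $F$.

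Holomorphic $1$-forms on a neat ball quotient of dimension at least $2$ extend to its smooth compactifications \cite{pommerening}. So the $\omega_Q$ are regular forms on $X$. We normalize them in one of the charts \eqref{eq:chart}. By Lemma~\ref{lem:theta}(3), the $\omega_Q$ with $Q\ne0$ then have $F$-rational expansions, so they are defined over $F$. They vanish on all \'etale boundary components, and the constants $\rho$ in \eqref{eq:FJ} lie in $F$.

\subsection{The theta character}\label{s:kappa}
Let $k\supset M(N)$ be a number field and let $A/k$ be of Picard type, with $A(\C)=A_z$. Taking $P=0$ above, we see that the component $\Gamma(N)\backslash\BB$ of the moduli scheme of level $N$ is defined over $M(N)$. Hence each $\sigma\in\Gal_k$ acts on $A[N]=\frac1NL/L$ as some $\gamma_\sigma\in\Gamma$ does. We define
\[\kappa_A(\sigma)=\kappa(\gamma_\sigma).\]
This character does not depend on the multiple $N$ of $N_0$.

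\begin{lemma}\label{lem:neighbour}
Let $P\in A(k)$ be admissible and let $\fs$ be as in \S\ref{s:neigh}. If $k\supset M(N_0p^{2s})$, then $\kappa_{A^\fs}=\kappa_A$.
\end{lemma}

\begin{proof}
Consider $\sum_a\alpha(a)U_a\Psi_z$, where $a$ runs over $L^\fs/(L\cap L^\fs)$. The terms have distinct characters under $L$, so they are orthogonal. The sum is thus a holomorphic family of theta functions for $L^\fs$ whose norm is a non-zero constant times $\|\xi\|^{-1}$. As in Lemma~\ref{lem:theta}, it is a constant multiple of the standard family. By \eqref{eq:kappa} the characters $\kappa$ of $L$ and $L^\fs$ agree on $\mathrm U(L)\cap\mathrm U(L^\fs)$. Now choose $\gamma_\sigma$ for $N=N_0p^{2s}$. It preserves $L^\fs$ and gives the action of $\sigma$ on $A^\fs[N_0]$.
\end{proof}

\section{Rational points on the Albanese variety}\label{s:alb}

In this section $F=M(N)$, the point $P$ is admissible, and $X$ has an \'etale boundary component. Let $J/F$ be the Albanese variety of $X$.

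\subsection{Galois action on theta forms}
By \cite[Thm.~1.1]{liu} (and \cite{MR} for $g=3$), $J$ is geometrically isogenous to a product of CM abelian varieties whose CM types are induced from $M$, that is, to a power of $A_0$. Put $W=\Hom_{\bar F}(J,A_0)\otimes\Q$, an $M$-linear representation of $\Gal_F$. Let $\omega_0\ne0$ be an invariant differential on $A_0/F$. Pulling back $\omega_0$ gives an isomorphism
\[W\otimes_M\bar F\xrightarrow{\ \sim\ }H^0(X_{\bar F},\Omega^1).\]
We write $\sigma\cdot\omega$ for the $\bar F$-linear action of $\sigma\in\Gal_F$ through $W$.

\begin{prop}\label{prop:galois}
For $Q\neq0$ one has $\sigma\cdot\omega_Q=\omega_{\psi(\sigma)^{-1}Q}$. In particular $\sigma\cdot\omega_\chi=\chi(\psi(\sigma))\,\omega_\chi$.
\end{prop}

\begin{proof}
Let $v$ be a prime of $F$ of degree one and large residue characteristic $q$. Put $\varpi=\varpi_v$, so that $\varpi\bar\varpi=q$. Let $\mathscr C$ be the Cartier operator modulo $v$. The endomorphism $[\varpi]$ of $\cN(\fc)$ lifts Frobenius. Indeed it does so on the base and on the fibre over the origin, and this determines it.

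For any lift $\phi$ of Frobenius and any integral $1$-form $\theta$, the form $q^{-1}\phi^*\theta$ is integral and its Cartier transform is $\theta$. By \eqref{eq:Tx},
\[(\varpi x)^{-1}dT_{\varpi x}=\bar\varpi\, q^{-1}[\varpi]^*(x^{-1}dT_x).\]
If $x$ is a $v$-unit, then $x^{-1}dT_x$ is integral and exact, hence killed by $\mathscr C$. By induction every $x^{-1}dT_x$ with $x\in\fa'$ is $v$-integral. Moreover $\mathscr C$ sends $(\varpi x)^{-1}dT_{\varpi x}$ to $\bar\varpi x^{-1}dT_x$. Pull-back of forms by \eqref{eq:chart} is injective modulo $v$, so Lemma~\ref{lem:theta}(3) gives
\[\mathscr C\omega_Q\equiv\bar\varpi\,\omega_{\varpi^{-1}Q}\pmod v .\]
On $A_0$ the same principle gives $\mathscr C\omega_0\equiv\bar\varpi\,\omega_0$.

Write $\omega_Q=\sum a_i\,w_i^*\omega_0$ with $w_i\in W$. Let $F'/F$ be a finite Galois extension over which the $a_i$, the $w_i$ and $A_0[\fm]$ are defined. Let $v'\mid v$ be a prime of $F'$ with Frobenius $\sigma$. Then
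\[\mathscr C\omega_Q\equiv\bar\varpi\sum\sigma^{-1}(a_i)\,w_i^*\omega_0\pmod{v'}.\]
Since $\omega_Q$ is defined over $F$, the last sum is $\sigma\cdot\omega_Q$. Also $\varpi\equiv\psi(\sigma)\pmod\fm$. Hence $\sigma\cdot\omega_Q\equiv\omega_{\psi(\sigma)^{-1}Q}\pmod{v'}$. By Chebotarev's theorem, for each $\sigma$ this holds for infinitely many $v'$, so it is an equality.
\end{proof}

\subsection{Non-vanishing of Hecke $L$-values}
Call a character $\chi$ of $(\cO/\fm)^\times$ \emph{good} if $\chi\circ\psi$ does not occur in $A_0(\bar F)\otimes_\cO\C$. The conjugates over $M$ of a good character are good.

Let $\Xi(\chi)$ be the finite set of Hecke characters $\lambda$ of $M$ modulo $\ff=N\fm$ such that $\lambda((x))=x\chi(x)$ for all $x\equiv1\pmod N$ prime to $\fm$. We use the Coates--Wiles theorem \cite{coates-wiles} in the following form:
\begin{equation}\label{eq:CW}
\text{if $L(\lambda,1)\ne0$ for all $\lambda\in\Xi(\chi)\cup\Xi(\chi^{-1})$, then $\chi$ is good.}
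\end{equation}
It can be deduced from Kato's theorem \cite[Cor.~14.3]{kato} that a quotient of a modular Jacobian with non-zero central $L$-value has finitely many rational points. Indeed, the conjugates of $\chi\circ\psi$ cut out a factor of the Weil restriction of $A_0$ from $F(A_0[\fm])$ to $\Q$. Its $L$-function is a product of those of conjugates of the weight $2$ newforms attached to these $\lambda$. By Faltings' isogeny theorem it is isogenous to a product of quotients of modular Jacobians. Finally, non-vanishing at $s=1$ is preserved by conjugation of newforms \cite{shimura77}.

\begin{prop}\label{prop:good}
Let $(\fm_j)$ be a sequence of ideals with $\Nm\fm_j\to\infty$, consisting of
\begin{enumerate}
\item[(a)] prime ideals, or
\item[(b)] powers of a fixed split prime ideal, or
\item[(c)] powers of a fixed non-split rational prime $p$.
\end{enumerate}
Let $\nu$ be a character of $\cO^\times$. For $j$ large there are good characters $\chi_j$ modulo $\fm_j$ which restrict to $\nu$ and satisfy the following. For every $y\in M^\times\smallsetminus\cO^\times$ that is prime to $\fm_j$ for all large $j$, the order of $\chi_j(y)$ tends to infinity.
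\end{prop}

\begin{proof}
In case (c), choose a finite order character $\chi_0$ of $(\cO\otimes\Z_p)^\times$ extending $\nu$, whose restriction to the elements of norm one has order at least $m$. By Rohrlich's theorem \cite{rohrlich88} (see \cite[Thm.~13.5]{kato}), a weight $2$ newform has only finitely many twists of $p$-power conductor with vanishing central value. So by \eqref{eq:CW} there is a Dirichlet character $\chi_1$ of $p$-power conductor and order at least $m\cdot\mathrm{ord}(\chi_0)$ such that $\chi_0\cdot(\chi_1\circ\Nm)$ is good. Let $m$ tend to infinity slowly enough that the conductor divides $\fm_j$. The last condition holds because of $\chi_0$ if $\Nm y=1$, and because of $\chi_1$ otherwise.

In cases (a) and (b), the group $(\cO/\fm_j)^\times$ is cyclic, or is $\{\pm1\}$ times a cyclic group. So $\nu$ extends to a character $\chi=\chi_j$ with kernel of order at most $6$. The last condition follows, as a non-zero number $y^m-1$ is divisible by only finitely many $\fm_j$. Suppose that $L(\lambda,1)=0$ for some $\lambda\in\Xi(\chi^{\pm1})$. We will show that $j$ is bounded. Implied constants below do not depend on $j$.

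Fix $\lambda_0$ modulo $N$ with $\lambda_0((x))=x$ for $x\equiv1\pmod N$. Then $\lambda=\lambda_0\tilde\chi$, where $\tilde\chi$ is a ray class character modulo $\ff$ with kernel of bounded order. For a ray class $\fr$, let $\fc$ be an integral ideal in $\fr$ of least norm $|\fr|$; one has $|\fr|\ll\Nm\ff$. The value at $s=1$ of the partial $L$-function of $\lambda_0$ for $\fr$ is
\[\mathcal E(\fr)=\lambda_0(\fc)\,|\fr|^{-1}\,\overline{E_1^*(1,\ff\fc^{-1})}.\]
Here $E_1^*(z,\Lambda)$ is the Eisenstein--Kronecker series \cite{weil}. It is periodic, homogeneous of degree $-1$, and continuous apart from the poles $1/(z-\omega)$, $\omega\in\Lambda$. The point $1$ is a shortest vector of its coset, and the lattices $\ff\fc^{-1}$ lie in finitely many homothety classes. Hence $E_1^*(1,\ff\fc^{-1})=1+O\bigl((|\fr|/\Nm\ff)^{1/2}\bigr)$. Thus
\[\mathcal E(1)=1+o(1),\qquad \mathcal E(\fr)\ll|\fr|^{-1/2}.\]

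Choose an even $R$ such that $\Q(\mu_R)$ contains the maximal abelian subfield of the field of values of $\lambda_0$. By \cite{shimura77}, $\sum_\fr\tilde\chi^\sigma(\fr)\mathcal E(\fr)=0$ for every $\sigma\in\Gal(\Q^{\rm ab}/\Q(\mu_R))$. The average over $\sigma$ of a root of unity of order $m$ has modulus at most $R/\varphi(m)$. Writing $m(\fr)$ for the order of $\tilde\chi(\fr)$, we obtain
\begin{equation}\label{eq:average}
1\ll\sum_{\fr\ne1}\frac1{\varphi(m(\fr))\,|\fr|^{1/2}}.
\end{equation}

We claim that $\sum_{|\fr|\leqslant Y}1/\varphi(m(\fr))\ll Y^{0.45}$. Let $s_m$ be the number of classes with $|\fr|\leqslant Y$ and $m(\fr)=m$. The classes with $m(\fr)\mid m$ form a group of order $\ll m$. If $Y^2\geqslant\Nm\ff/4$, the sum is therefore $\ll\sum_{m\mid\mathrm{ord}\tilde\chi}m/\varphi(m)\ll Y^\varepsilon$. Otherwise, distinct ideals of norm at most $Y^2$ lie in distinct classes. Taking products of two ideals and using the divisor bound gives $s_m^2\ll Y^\varepsilon m$. So the $m\leqslant Y^{0.6}$ contribute $\ll Y^{0.3+2\varepsilon}$. The other $m$ contribute $\ll Y^{0.4+\varepsilon}$, since $\sum s_m\ll Y$. This proves the claim.

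By the claim, the terms of \eqref{eq:average} with $|\fr|>Y$ add up to $O(Y^{-0.05})$. For each fixed ideal $\fc\ne\cO$, the order of $\tilde\chi(\fc)$ tends to infinity with $j$. So the right side of \eqref{eq:average} tends to $0$, which bounds $j$.
\end{proof}

\subsection{Vanishing of $\ell$-adic integrals}
Fix a prime $\ell\nmid Nn$ and an embedding $\bar F\subset\Ql$. A form $\omega\in H^0(X_{\bar F},\Omega^1)$ defines a logarithm $\log_\omega:J(\Ql)\to\Ql$. Let $o\in X(F)$ be a point of an \'etale boundary component. For $x\in X(\Ql)$ put
\[\mathcal I_\chi(x)=\log_{\omega_\chi}([x]-[o]).\]

\begin{lemma}\label{lem:integral}
The function $\mathcal I_\chi$ vanishes on every \'etale boundary component. If $x$ is the image under \eqref{eq:chart} of a point with $|\cdot|<1$, whose image in $\cN(\fa')$ is $z$, then
\[\mathcal I_\chi(x)=\rho\sum_{y\in\fa'}\chi(uy)\,y^{-1}T_y(z).\]
\end{lemma}

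\begin{proof}
As $\omega_\chi$ restricts to zero on such a component, $\mathcal I_\chi$ is constant on it. Two distinct isotropic lines span a hyperbolic plane. This plane defines a map to $X$ from a congruence modular curve, which sends two cusps into the two corresponding components. By the Manin--Drinfeld theorem the difference of these cusps is torsion. This proves the first assertion. The second follows by integrating \eqref{eq:FJ} term by term along the open unit disc in a fibre of $\cN(\fc)$.
\end{proof}

\begin{prop}\label{prop:trace}
Let $k/F$ be finite, let $(A,P)$ be defined over $k$, and let $x=(A,\eta,P)\in X(\bar F)$. Assume that $\kappa_A$ is trivial. Let $\sigma_1,\dots,\sigma_d\in\Gal_F$ represent the $F$-embeddings of $k$. Then $\sum_i\mathcal I_\chi(\sigma_ix)=0$ for every good $\chi$.
\end{prop}

\begin{proof}
For $y\in J(F)$, evaluation at $y$ is an equivariant map $W\otimes_M\bar F\to A_0(\bar F)\otimes_\cO\bar F$. By Proposition~\ref{prop:galois} it kills $\omega_\chi$. So $\log_{\omega_\chi}$ vanishes on $J(F)$. Hence the sum of $\mathcal I_\chi(\sigma x)$ over all $F$-embeddings $\sigma$ of $k(A[N])$ is zero.

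The group $\Gamma_P$ acts on $X$ by $F$-automorphisms, changing $\eta$. For $\sigma\in\Gal_k$, the point $\sigma x=(A,\sigma\eta,P)$ lies on $X$. So $\sigma x=\gamma x$ for some $\gamma\in\Gamma_P$, and $\kappa(\gamma)=\kappa_A(\sigma)^{\pm1}=1$. Such a $\gamma$ permutes the \'etale boundary components, and it fixes $\omega_\chi$ by \eqref{eq:invariance}. So it preserves $\mathcal I_\chi$, and $\mathcal I_\chi(\sigma_i\sigma x)=\mathcal I_\chi(\gamma\sigma_ix)=\mathcal I_\chi(\sigma_ix)$.
\end{proof}

\section{Uniform boundedness of torsion}\label{s:uniform}

\subsection{Two lemmas on separating terms}
The first lemma is an integral version of an argument of Mann \cite{mann}.

\begin{lemma}\label{lem:mann}
Let $R$ be divisible by all primes up to $s+1$, let $R\mid m$, and let $\zeta_1,\dots,\zeta_s\in\mu_m\smallsetminus\mu_R$. There is a $\Z[\mu_R]$-linear map $\Lambda:\Z[\mu_m]\to\Z[\mu_R]$ of cyclotomic rings with $\Lambda(1)=1$ and $\Lambda(\zeta_i)=0$ for all $i$.
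\end{lemma}

\begin{proof}
We take a tensor product of maps, one for each prime power $q^a\,\|\,m$. For $1\leqslant b\leqslant a$, the ring $\Z[\mu_{q^a}]$ is free over $\Z[\mu_{q^b}]$ on coset representatives, among which we include $1$. The coefficient of $1$ is a linear map killing all roots of unity outside $\mu_{q^b}$. If $q\mid R$, use this map with $q^b\,\|\,R$. If $q\nmid R$, use it with $b=1$. In that case $q-1>s$, so some $\zeta\in\mu_q\smallsetminus\{1\}$ is not the $q$-component of any $\zeta_i$. Then compose with the coefficient of $1$ in the basis $\mu_q\smallsetminus\{\zeta\}$ of $\Z[\mu_q]$. Each $\zeta_i$ has a component which is killed.
\end{proof}

\begin{lemma}\label{lem:noether}
Let $Y$ be a reduced quasi-compact rigid space over a finite extension of $\Q_\ell$. Let $(C_\nu)$ be a countable family of analytic functions on $Y$ with $\sup|C_\nu|\to0$. There is a finite set $\Sigma$ of indices such that
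\[|C_\nu(y)|\leqslant\tfrac12\max_{\mu\in\Sigma}|C_\mu(y)|\qquad\text{for all }\nu\notin\Sigma\text{ and }y\in Y(\Ql).\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is affinoid. Its algebra is Noetherian and Banach for the supremum norm. The ideal generated by the $C_\nu$ is thus closed, and is generated by finitely many of them, say $C_{\mu_1},\dots,C_{\mu_r}$. By the open mapping theorem $C_\nu=\sum_ia_{\nu i}C_{\mu_i}$ with $\sup|a_{\nu i}|\ll\sup|C_\nu|$. Let $\Sigma$ consist of the $\mu_i$ and of the finitely many $\nu$ for which some $\sup|a_{\nu i}|$ exceeds $\frac12$.
\end{proof}

\subsection{Linear relations between theta values}

\begin{prop}\label{prop:indep}
For $i=1,\dots,s$, let $z_i\in\cN(\fa_i)(\Ql)$ satisfy $0<|z_i|<1$ and uniformize a simple abelian variety $A_i$; the lattice $L_0$ may depend on $i$. Let $b_i\in\Ql$ with $b_1\ne0$. Suppose that
\[\sum_ib_iT_x(z_i)=0\]
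for all $x$ in a coset $x_0+\fc\subset\bigcap\fa_i$ of a non-zero ideal. Then $A_1$ is isogenous to $A_i$ for some $i\ne1$.
\end{prop}

\begin{proof}
We first consider one $1$-motive $[\fa\xrightarrow{\iota}G]$, given by a point $z\in\cN^\times(\fa)$. For $y\in\fa$ there is a non-zero rational function $r_y$ on $G$, regular off the inverse image of the theta divisor of $B$, such that
\begin{equation}\label{eq:recursion}
T_{x+y}(z)=r_y(\iota(x))\,T_x(z)
\end{equation}
whenever $\iota(x)$ is off that divisor, that is, whenever $T_x(z)\ne0$. Moreover $r_y$ is an eigenfunction of the maximal torus of $G$, of weight $\phi(y)$, where $\phi$ is an isomorphism from $\fa$ to the character group. These statements are algebraic, so we may check them over $\C$. In the coordinates of (C1) they hold for
\[r_y=\frac{\vartheta(\zeta'+yw)}{\vartheta(\zeta')}\,\exp(cy\zeta_0)\,\ee\bigl(\Nm(y)\tau-\bar y\zeta_1\bigr),\]
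which is $U_{yf}\Phi/\Phi$ when $(w,\tau)$ lies in $\BB$.

Simplicity of $A_i$ has two consequences. First, $G_i$ contains no non-zero abelian variety, since its image in $A_i$ would be a proper non-zero abelian subvariety. Second, $\iota_i(\fc)$ is Zariski dense in $G_i$. Indeed, the quotient of $G_i$ by its closure is an analytic quotient of the abelian variety $G_i/\iota_i(\fc)$. It is therefore an abelian variety of dimension at most $g-2$ and a quotient of a simple one of dimension $g$, so it is zero.

Let $\cG\subset\prod G_i$ be the Zariski closure of $\iota(\fc)$, where $\iota=(\iota_i)_i$. After shrinking $\fc$ it is connected. It surjects onto each $G_i$. Let $\cT$ be its maximal torus and let $K$ be the function field of $\iota(x_0)+\cG$. For a Zariski dense set of points $\iota(x)$, $x\in x_0+\fc$, all $T_x(z_i)$ are non-zero. For these $x$, formula \eqref{eq:recursion} gives
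\[\sum_ib_iT_x(z_i)\;r_{i,y}(\iota_i(x))=0\qquad\text{for all }y\in\fc.\]
So at a dense set of points, the first row of the matrix $(r_{i,y})_{i,\,y\in\fc}$ is a combination of the other rows. Considering minors, we see that the same is true over $K$. Thus there are $a_i\in K$, with $a_1\ne0$, such that $\sum_ia_ir_{i,y}=0$ for all $y\in\fc$.

The field $K$ is the fraction field of the ring spanned by the eigenfunctions of $\cT$, which is a Laurent polynomial ring over $K^\cT$. We may assume that the $a_i$ lie in this ring. Suppose that $\phi_i\ne\phi_1$, as homomorphisms from $\fc$ to the characters of $\cT$, for every $i\ne1$. Choose $y\in\fc$ outside the kernels of all the $\phi_i-\phi_1$, and replace it by a large multiple. Then no weight of $a_1r_{1,y}$ occurs in any other $a_ir_{i,y}$. This forces $a_1=0$, a contradiction. Hence $\phi_i=\phi_1$ on $\cT$ for some $i\ne1$.

Let $\mathcal H$ be the image of $\cG$ in $G_1\times G_i$. Its maximal torus is the image of $\cT$, which by the last equality has finite intersection with each factor. The identity component of the kernel of $\mathcal H\to G_i$ is therefore an abelian subvariety of $G_1$, so it is zero. The same holds with $1$ and $i$ exchanged. So $\mathcal H$ maps by isogenies to $G_1$ and to $G_i$, compatibly with the periods of $\fc$. Hence $A_1$ and $A_i$ are isogenous.
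\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Suppose that the theorem fails. Then there is a sequence $(k_j,A_j,P_j)$ satisfying the hypotheses, in which $P_j\in A_j(k_j)$ has prime power order $p_j^{t_j}\to\infty$ that is not an inert prime. We pass to subsequences freely and often omit $j$. We may assume that $p_j=p$ is constant, or that $p_j\to\infty$ with all $p_j$ split or all inert.

The hypotheses persist when $F$ and $k$ are replaced by $M(N)\supset F$ and $kM(N)$. So we may take $F=M(N)$ with $N_0\mid N$, and we may later multiply $N$ by a fixed integer. Choose a prime $\ell$ dividing neither $N$ nor any $p_j$.

\smallskip\noindent\emph{Step 1. We may assume that $P$ is admissible and \'etale at all places above $\ell$.}
Replace $P$ by a suitable element of $\cO P$, so that $\fn$ is a power of a split prime ideal or of a non-split rational prime. The number of roots of unity in $k$ is bounded. So after multiplying $P$ by a bounded power of $p$ we can make the Weil pairing trivial on $\cO P$, and no multiplication is needed if $p$ is large. We can therefore make $P$ admissible with $\Nm\fm\to\infty$. When $p_j\to\infty$ we take $\fm$ prime; for inert $p_j$ this is possible because $t_j\geqslant2$.

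Over $k(A[N])$, a field of bounded degree, $A$ is semi-stable at each place above $\ell$. Let $G$ be its Raynaud extension at such a place. The group $\cO P\cap G$ injects into the rational points of the identity component of the special fibre, so its order is bounded. In particular $A$ has bad reduction for $j$ large. Because of the signature, the period lattice then has rank one over $\cO$. If $p_j\to\infty$, we already have $\cO P\cap G=0$.

If $p$ is constant, there is a fixed $s$ such that $\cO P\cap G\subset(\cO P)[\fs]$ at all places above $\ell$, with $\fs$ as in \S\ref{s:neigh}. Let $\fp$ be the prime dividing $\fn$, and let $\pr$ be the projection of the $\fp$-adic Tate space of $A$ onto its quotient by that of $G$, which is a line. In the notation of \S\ref{s:neigh}, the inclusion above says that $\pr(L)\subset\pr(S)$ at $\fp$. Hence $\pr(L^\fs)=\pr(S)$. So a multiple of $\tilde P$ whose projection lies in $\pr(L^\fs)$ lies in $L^\fs$ at $\fp$. Consequently the image $P'$ of $P$ under the isogeny $p^s:A\to A^\fs$ generates a module meeting the Raynaud extension of $A^\fs$ trivially. The point $P'$ is admissible, with annihilator $\fn\fs^{-2}$. Replace $N$ by $Np^{2s}$. By Lemma~\ref{lem:neighbour}, $A^\fs$ satisfies the hypotheses, and we replace $(A,P)$ by $(A^\fs,P')$.

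\smallskip\noindent\emph{Step 2. The relation given by the Albanese variety.}
We may assume that $[k:F]=d$. Let $\sigma_1=1,\dots,\sigma_d$ represent the $F$-embeddings of $k$, and let $x=(A,\eta,P)$. By Step 1 each $\sigma_ix$ reduces modulo $\ell$ into an \'etale boundary component. So the component $X$ containing $x$ is defined over $F$, and \S\ref{s:alb} applies to it.

Let $(\fa_i',L_{0,i},u_i,\rho_i)$ be the data of \eqref{eq:FJ} at the boundary component of $\sigma_ix$. Let $z_i\in\cN(\fa_i')(\Ql)$ be the point in Lemma~\ref{lem:integral}. We may assume that $\fa'_i$ and $L_{0,i}$ do not depend on $j$ and that $\fa'_i$ is prime to every $\fm_j$. The point $z_i$ uniformizes $(A^\fm)^{\sigma_i}$. This variety is defined and semi-stable over an extension of $\Q_\ell$ of bounded degree. Since the monodromy pairing is integral, (C2) gives
\[0<|z_i|\leqslant r<1,\]
with $r\in\ell^{\Q}$ independent of $j$.

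By uniqueness of theta functions, $\vartheta_i(\epsilon v)=\nu_i(\epsilon)\vartheta_i(v)$ for $\epsilon\in\cO^\times$, where $\nu_i$ is a character. Choose good characters $\chi=\chi_j$ by Proposition~\ref{prop:good}, with $\chi(\epsilon)=\epsilon\,\nu_1(\epsilon)^{-1}$ on $\cO^\times$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:integral}, for every automorphism $\sigma$ of $\bar F$ over $M$,
\begin{equation}\label{eq:relation}
\sum_{i=1}^d\rho_i\sum_{y\in\fa_i'}\chi^\sigma(u_iy)\,y^{-1}T_y(z_i)=0.
\end{equation}
Summing over the units kills the terms with $\nu_i\ne\nu_1$ and multiplies the others by $|\cO^\times|$. We discard the former indices. From now on $y$ runs over a set of representatives of $M^\times/\cO^\times$, and $T_y(z_i)=0$ for $y\notin\fa'_i$.

\smallskip\noindent\emph{Step 3. Grouping the conjugates.}
For each pair of indices $i,i'$ in turn, we can pass to a subsequence so that one of the following holds:
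\begin{itemize}
\item for some $y\in M^\times$ prime to the $\fm_j$, the root of unity $\chi_j(yu_i/u_{i'})$ is independent of $j$;
\item for every such $y$, the order of $\chi_j(yu_i/u_{i'})$ tends to infinity.
\end{itemize}
The first alternative is an equivalence relation. Choose an index $i_I$ in each class $I$ and put $u_I=u_{i_I}$. Rescaling the frames by fixed elements of $M^\times$, we may assume that $\chi_j(u_i/u_I)$ is independent of $j$ for all $i\in I$. Put $b_i=\rho_i\chi_j(u_i/u_I)$, and multiply all the $b_i$ by a common non-zero scalar so that $|b_i|\leqslant1$. Define
\[C_{I,y}=y^{-1}\sum_{i\in I}b_iT_y(z_i).\]
Let $R$ be a multiple of $6D$ and of the orders of the $\chi_j(u_i/u_I)$. For every $\sigma$ fixing $\mu_R$, relation \eqref{eq:relation} becomes
\begin{equation}\label{eq:grouped}
\sum_{I,y}\chi_j^\sigma(u_Iy)\,C_{I,y}=0.
\end{equation}

\smallskip\noindent\emph{Step 4. The $C_{I,y}$ vanish.}
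Regard the $C_{I,y}$ as functions of the variables $(b_i,z_i)_i$ on the quasi-compact rigid space defined by $|b_i|\leqslant1$ and $|z_i|\leqslant r$. This space and these functions do not depend on $j$. We let $y$ run over the fractional ideal $\sum_i\fa_i'$. When $p$ is constant we keep only the $y$ prime to $\fm_j$. By \eqref{eq:Tx} the supremum norms tend to $0$ as $\Nm y\to\infty$. Let $\Sigma$ be the finite set of pairs $(I,y)$ given by Lemma~\ref{lem:noether}. Enlarge $R$ so that it is divisible by all primes up to $|\Sigma|$.

Now fix a large $j$. Then $y$ is prime to $\fm_j$ for all $(I,y)\in\Sigma$. Moreover
\[\chi_j(u_Iy/u_{I'}y')\notin\mu_R\qquad\text{for distinct }(I,y),(I',y')\in\Sigma.\]
This follows from Proposition~\ref{prop:good} if $I=I'$, and from Step 3 otherwise.

Let $\Delta$ be the maximum of $|C_{I,y}|$ over $\Sigma$, at the point $(b_i,z_i)_i$ attached to $j$. Say it is attained at $(I_0,y_0)$. By Lemma~\ref{lem:mann} there is a $\Z[\mu_R]$-linear map $\Lambda$, with values in $\Z[\mu_R]$ and $\Lambda(1)=1$, which kills $\chi_j(u_Iy/u_{I_0}y_0)$ for all other $(I,y)\in\Sigma$. Being $\Q(\mu_R)$-linear, $\Lambda$ is a linear combination of automorphisms $\sigma$ fixing $\mu_R$. Divide \eqref{eq:grouped} by $\chi_j^\sigma(u_{I_0}y_0)$ and form this combination. We obtain
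\[C_{I_0,y_0}=-\sum_{(I,y)\notin\Sigma}\Lambda\bigl(\chi_j(u_Iy/u_{I_0}y_0)\bigr)\,C_{I,y}.\]
The coefficients on the right are algebraic integers. So Lemma~\ref{lem:noether} gives $\Delta\leqslant\frac12\Delta$. Hence $\Delta=0$, and by the same lemma all the $C_{I,y}$ vanish.

\smallskip\noindent\emph{Step 5. Conclusion.}
Let $I$ be the class of $1$. We have shown that $\sum_{i\in I}b_iT_y(z_i)=0$ for all $y\in\bigcap\fa_i'$ prime to $\fm_j$. (Multiplying $y$ by a unit multiplies all the terms by the same factor.) These $y$ include a coset of a non-zero ideal, and $b_1\ne0$. The varieties $(A^\fm)^{\sigma_i}$ uniformized by the $z_i$ are simple. By Proposition~\ref{prop:indep}, $A$ is isogenous to $A^{\sigma_i}$ over $\Ql$, hence over $\bar k$, for some $i\ne1$. This contradicts hypothesis (2) and proves Theorem~\ref{thmB}. \qed

\end{document}
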